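\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\N}{\mathbb N}
\newcommand{\Lab}{\mathrm{Lab}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Tree}{\mathrm{Tree}}
\newcommand{\mL}{\mathtt L}
\newcommand{\mR}{\mathtt R}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{Automatic Presentability: No Classification for Linear Orders and Trees}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computability}
\keywords{automatic structure, linear order, tree, context-free order, index set}

\begin{document}
\maketitle

\begin{abstract}
We settle, in the negative, the problem of characterising the linear orders that can be presented by finite automata: the set of computable linear orders with an automatic copy is $\Sigma^1_1$-complete. The same holds for tree-automatic and for deterministic context-free copies, and it holds even when the input order is given by a context-free grammar. These statements follow from one construction. We exhibit an automatic linear order $\mathcal H$ such that it is $\Sigma^1_1$-hard to tell the context-free orders isomorphic to $\mathcal H$ from those with no decidable copy. We also show that automatic presentability is $\Sigma^1_1$-complete for order trees and for successor trees. For arbitrary structures, $\Sigma^1_1$-completeness was proved by Bazhenov, Harrison-Trainor, Kalimullin, Melnikov, and Ng; our argument gives a new and short proof of their theorem.
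\end{abstract}

\section{Introduction}

Take a context-free grammar and arrange the words it generates in dictionary order. The result is a countable linear order $\mathcal L$ with a finite description. Can the elements of $\mathcal L$ be renamed so that one finite automaton recognises the names and another compares them? Which property of the order type decides this?

If $\mathcal L$ is a well-order, the answer is known: a renaming exists exactly when $\mathcal L<\omega^\omega$~\cite{Del04}. In this paper we show that no answer of this kind exists for linear orders in general.

\begin{definition}[automatic structure \cite{KN95}]
A relational structure is \emph{automatic} if its domain is a regular language and each of its relations is recognised by a finite automaton that reads its arguments synchronously. A structure is \emph{automatically presentable} if it has an automatic copy.
\end{definition}

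Using finite trees in place of words gives the larger class of \emph{tree-automatic} structures. Every tree-automatic structure is \emph{decidable}: an algorithm determines whether a given first-order formula holds of a given tuple. This remains true if the quantifier ``there are infinitely many'' is allowed~\cite{Blu99}. For linear orders there is a second classical way of using automata.

\begin{definition}[context-free order]
A \emph{(deterministic) context-free order} is a (deterministic) context-free language over an ordered alphabet, equipped with the lexicographic order.
\end{definition}

Up to isomorphism, the deterministic context-free orders are the algebraic orders, that is, the solutions of first-order recursion schemes~\cite{BE11}. They are decidable. Indeed, the tree of all words, labelled by a deterministic context-free language, has a decidable monadic theory~\cite{Cou95}, and the lexicographic order and each single word are definable in it. General context-free orders are computable, but their first-order theories may be undecidable~\cite{CE12}.

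One of the basic tasks of the area is to describe the automatically presentable members of a given class; see~\cite{BGR11,KN08}. This has been done for ordinals~\cite{Del04}, Boolean algebras~\cite{KNRS07}, and finitely generated groups~\cite{OT05}. The order types of regular languages have also been described~\cite{Hei80}. For linear orders in general, the known results are necessary conditions. Khoussainov, Rubin, and Stephan~\cite{KRS05} proved that an automatic linear order has finite condensation rank, and they proved a similar bound for order trees. A tree-automatic linear order has rank below $\omega^\omega$~\cite{Hus13}, and so does a scattered algebraic order~\cite{BE11}.

To show that a characterisation is impossible, we use the approach of Goncharov and Knight~\cite{GK02}.

\begin{definition}[index set]
The \emph{index set} of an isomorphism-closed class $\mathfrak K$ is the set of programs that compute the atomic diagram of a member of $\mathfrak K$.
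\end{definition}

The definition of automatic presentability, ``there are automata and there is an isomorphism'', puts its index set in $\Sigma^1_1$. If the index set is $\Sigma^1_1$-complete, then no equivalent condition is logically simpler than the definition. Answering a question of Khoussainov and Nerode~\cite{KN08}, Bazhenov, Harrison-Trainor, Kalimullin, Melnikov, and Ng~\cite{BHKMN19} proved $\Sigma^1_1$-completeness for the class of all automatically presentable structures. Harrison-Trainor~\cite{HT18} had earlier proved it for the structures with a decidable copy. Linear orders and trees cannot effectively encode arbitrary structures, so such theorems do not pass to these classes by the usual interpretations (see the discussion in~\cite{HT18}).

The closest result about linear orders and order trees is due to Kuske, Liu, and Lohrey~\cite{KLL13}: for both classes, isomorphism of automatic presentations is $\Sigma^1_1$-complete. In that problem both inputs are already automatic, and a hard isomorphism problem is compatible with a trivial criterion for presentability. For example, every computable linear order has a polynomial-time copy~\cite{Gri90}. To our knowledge, the characterisation problem has remained open for both classes.

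\paragraph*{Contributions}
Our main result, proved in Section~\ref{sec:orders}, is the following.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
There is a linear order $\mathcal H$, with an automatic copy and a deterministic context-free copy, that has the following property. For every $\Sigma^1_1$ set $S\subseteq\N$ there is a computable sequence of context-free grammars whose orders $\mathcal L_m$ satisfy:
\begin{romanenumerate}
\item if $m\in S$, then $\mathcal L_m\cong\mathcal H$;
\item if $m\notin S$, then $\mathcal L_m$ has no decidable copy.
\end{romanenumerate}
\end{restatable}

Each $\mathcal L_m$ is a dense sum of finite orders, so it passes the rank test of~\cite{KRS05}. Because the two outcomes are far apart, the theorem applies to several notions of presentation at once.

\begin{restatable}{corollary}{corIndex}\label{cor:index}
Let $\mathfrak K$ be the class of linear orders with an automatic copy, with a tree-automatic copy, or with a deterministic context-free copy.
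\begin{romanenumerate}
\item The index set of $\mathfrak K$ is $\Sigma^1_1$-complete. So is the set of context-free grammars whose order belongs to $\mathfrak K$.
\item Every computable infinitary sentence that holds throughout $\mathfrak K$ also holds in some context-free order outside $\mathfrak K$.
\item In the first two cases, membership in $\mathfrak K$ is $\Sigma^1_1$-complete even for orders that are elementarily equivalent to $(\mathbb Z,<)$ and are given by an algorithm for their elementary diagram.
\end{romanenumerate}
\end{restatable}

Theorem~\ref{thm:main} also rules out a characterisation of the linear orders with a decidable copy, as Harrison-Trainor~\cite{HT18} expected.

The second contribution concerns trees. An \emph{order tree} is a partial order with a least element in which the predecessors of each element form a finite chain. Replacing the order by the parent--child relation gives a \emph{successor tree}. In Section~\ref{sec:trees} we prove:

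\begin{restatable}{theorem}{thmTrees}\label{thm:trees}
The index set of the order trees with an automatic copy is $\Sigma^1_1$-complete. The same holds for tree-automatic copies, and both statements hold for successor trees.
\end{restatable}

Several ingredients come from earlier work. Tracking an opponent by labels that are unique for a while and shared in the limit is a technique of~\cite{Gon80,DKLLMT15}. Harrison-Trainor~\cite{HT18} combined it with components that become isomorphic in the $\Sigma^1_1$ outcome, and with a feature that a decidable opponent must declare in advance; we follow this plan. The use of Diophantine equations and shuffle sums in automatic orders is from~\cite{KLL13}, and the passage to deterministic pushdown automata is from~\cite{Kus14}. The new step is a diagonalization that survives this coding. A shuffle sum forgets multiplicities, so we diagonalize up to bisimulation. We work with $\Sigma^0_2$ labels, because these can be both written into an automatic order and read back, at the same complexity, from every decidable copy.

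We do not know the complexity of automatic presentability for tree-automatic linear orders given by their automata. For scattered orders this problem is decidable~\cite{Hus12}.

\section{Coloured Frames}\label{sec:frames}

A \emph{frame} is a countable directed graph with a distinguished root, in which each vertex has a \emph{colour} from $\N^3$ and at least one successor. We call the vertices \emph{states}. A \emph{bisimulation} is a relation between the states of two frames such that related states have the same colour, and every successor of either one is related to a successor of the other. We write $v\sim v'$ if some bisimulation relates $v$ and $v'$. Two frames are \emph{bisimilar} if their roots are.

Our frames contain three families of auxiliary states.
\begin{description}
\item[Flags $Y_k,Z_k$ for $k\le4$.] The colour of $Y_0$ is $(4,1,0)$, and all other flags have colour $(4,0,0)$. The only successor of $Y_0$, and of $Z_0$, is $Z_0$. The successors of $Y_{k+1}$ are $Y_k$ and $Z_k$. The only successor of $Z_{k+1}$ is $Y_k$.
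\item[Pairs $P(a,b)$ for $a,b\in\N$.] The colour is $(3,a,b)$ and the only successor is $Z_0$.
\item[Tests $T(j,\kappa)$ for $j\in\N$ and $\kappa\le\omega$.] The colour is $(2,j,0)$. The successors are the $P(a,b)$ such that $a\ne b$ or $a=b\ge\kappa$.
\end{description}
The flags are a version of the back-and-forth trees of~\cite{HW02}, and the tests are adapted from~\cite{KLL13}.

We define properties $\varphi_k$ of states in an arbitrary frame. A state satisfies $\varphi_0$ if its colour is $(4,1,0)$. It satisfies $\varphi_{k+1}$ if it has a successor of colour $(4,0,0)$ or $(4,1,0)$ that fails $\varphi_k$. By induction, $Y_k$ satisfies $\varphi_k$ and $Z_k$ does not.

\begin{definition}[marks and labels]\label{def:labels}
A state is \emph{marked} if it has a successor of colour $(4,0,0)$ that satisfies $\varphi_4$. A state \emph{carries the label} $j$ if it has a successor $u$ of colour $(2,j,0)$ such that no successor of $u$ has a colour of the form $(3,a,a)$.
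\end{definition}

Both properties are invariant under bisimulation. Note that $T(j,\kappa)$ can serve as the state $u$ exactly when $\kappa=\omega$.

\begin{definition}[enumerable frame]
A frame is \emph{enumerable} if its states are natural numbers, every state is reachable from the root, and the successor relation, the graph of the colouring, and the set of marked states are computably enumerable (c.e.).
\end{definition}

For the rest of the paper, fix a $\Sigma^1_1$-complete set $S$. In this section we build frames $\mathcal F$ and $\mathcal F_m$, $m\in\N$, with the following properties.

\begin{proposition}\label{prop:frames}
If $m\in S$, then $\mathcal F_m\cong\mathcal F$. If $m\notin S$, then $\mathcal F_m$ is not bisimilar to any enumerable frame.
\end{proposition}

The idea is as follows. To each opponent we assign two trees, which are isomorphic when $m\in S$; otherwise both are well-founded and the second has larger rank. The vertices of the second tree carry all labels. The vertices of the first receive labels gradually, for as long as the marked part of the opponent imitates this process. If the imitation stops, we mark the first tree, which the opponent has failed to copy. If it continues forever, it yields a map from the opponent's marked part into the first tree, and we mark the second tree, whose rank is too large. In this last case both trees end up fully labelled, so for $m\in S$ it makes no difference which one is marked.

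We use a standard consequence of Harrison's work~\cite{Har68} (see the proof of Theorem~4.4(d) in~\cite{GK02}): there is a uniformly computable sequence of linear orders $W_n$ with domain $\N$ such that $W_n$ has type $\omega_1^{CK}\cdot(1+\eta)$ if $n\in S$, and $W_n$ is a well-order if $n\notin S$. Here $\eta$ is the order type of the rationals. Let $U^0_n\subseteq\N^{<\omega}$ be the tree of finite strictly descending sequences in $W_n$, with the empty sequence $\varepsilon$ as its root. Let $U^1_n$ be the corresponding tree for a uniformly computable copy of $W_n+W_n$ with domain $\N$. A \emph{homomorphism} of trees is a map that preserves the parent--child relation.

\begin{lemma}\label{lem:harrison}
If $n\in S$, then some automorphism of the tree $\N^{<\omega}$ maps $U_n^0$ onto $U_n^1$. If $n\notin S$, then there is no homomorphism from $U_n^1$ to $U_n^0$.
\end{lemma}
\begin{proof}
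Let $n\in S$. Since $1+\eta+1+\eta=1+\eta$, the orders $W_n$ and $W_n+W_n$ are isomorphic. An isomorphism is a permutation of $\N$, and we apply it to each entry of a sequence.

Let $n\notin S$, and let $\alpha>0$ be the type of $W_n$. The two trees are well-founded, of ranks $\alpha$ and $\alpha+\alpha$. By induction on rank, a homomorphism does not decrease the rank of any vertex. Since $\alpha<\alpha+\alpha$, there is none from $U^1_n$ to $U^0_n$.
\end{proof}

Using a computable bijection, we identify labels with pairs $(\tau,l)\in\N^{<\omega}\times\N$. For $\sigma\in\N^{<\omega}$ and $s\in\N$ put
\[
\Lambda_s(\sigma)=\{(\tau,l):\tau\in\N^{<\omega},\ l<s\}\cup\{(\sigma,s),(\sigma,s+1)\},
\]
and let $\Lambda_\omega(\sigma)$ be the set of all labels. Two properties are immediate:
\begin{description}
\item[(L1)] $\Lambda_s(\sigma)\subseteq\Lambda_{s+1}(\sigma)$, and $\bigcup_{s\in\N}\Lambda_s(\sigma)=\Lambda_\omega(\sigma)$.
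\item[(L2)] If $(\sigma,s+1)$ belongs to $\Lambda_s(\tau)$ or to $\Lambda_{s+1}(\tau)$, then $\tau=\sigma$.
\end{description}

\subsection{Construction}

Fix an effective list $(E_e,C_e,M_e)_{e\in\N}$ of all triples of c.e.\ sets $E_e\subseteq\N^2$, $C_e\subseteq\N\times\N^3$, and $M_e\subseteq\N$. We regard them as the edges, the colouring, and the marked states of the $e$-th opponent. They need not describe a frame.

\subparagraph*{The $(n,e)$-strategy.}
Search for a number $b\in M_e$ with $(b,(1,n,e))\in C_e$, and take the first one found. Let $V$ consist of $b$ and all numbers reachable from $b$ along $E_e$. If there is no such $b$, let $V=\emptyset$. The set $V$ is c.e., uniformly in $n$ and $e$. Let $D$ be the set of pairs $(y,j)$ such that $y\in V$ and
\[
\exists u\,\Bigl[E_e(y,u)\wedge C_e\bigl(u,(2,j,0)\bigr)\wedge\neg\exists u'\,\exists a\,\Bigl(E_e(u,u')\wedge C_e\bigl(u',(3,a,a)\bigr)\Bigr)\Bigr].
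\]
This set is uniformly $\Sigma^0_2$. Hence, using the oracle $\emptyset'$, we can uniformly compute finite sets $D_0\subseteq D_1\subseteq\cdots$ with union $D$. We write $D(y)=\{j:(y,j)\in D\}$, and similarly $D_t(y)$. Let $E_{e,t}$ be the part of $E_e$ enumerated in $t$ steps.

The strategy runs in rounds $s=0,1,\dots$, starting with $t_0=0$. In round $s$, consider the finite set $X_s=\{y:D_{t_s}(y)\ne\emptyset\}$. Search for the least $t>t_s$ for which there is a map $f\colon X_s\to U^0_n$ such that
\begin{align}
&(f(y),s+1)\in D_t(y)\subseteq\Lambda_s(f(y))&&\text{for all }y\in X_s,\label{eq:labels}\\
&f(y')\text{ is a child of }f(y)&&\text{for all }y,y'\in X_s\text{ with }(y,y')\in E_{e,t}.\label{eq:edges}
\end{align}
If $t$ is found, the round \emph{ends}, and we put $t_{s+1}=t$ and $f_s=f$. For a given $t$, Condition~\eqref{eq:labels} leaves at most one candidate for $f$, which can be read from $D_t$. So the strategy is effective in $\emptyset'$. Let $r(n,e)\le\omega$ be the number of rounds that end.

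\subparagraph*{The frames.}
For $i\in\{0,1\}$ and $\sigma\in\N^{<\omega}$ define
\[
\Lab(n,e,i,\sigma)=
\begin{cases}
\Lambda_{r(n,e)}(\sigma)&\text{if }i=0\text{ and }\sigma\in U^0_n,\\
\Lambda_\omega(\sigma)&\text{if }i=1\text{ and }\sigma\in U^1_n,\\
\emptyset&\text{otherwise.}
\end{cases}
\]
Given $\chi\colon\N^2\to\{0,1\}$, the frame $\mathcal F[\chi]$ consists of the auxiliary states, a root of colour $(0,0,0)$, and states $A(n,e,i,\sigma)$ of colour $(1,n,e)$. The successors of the root are all the states $A(n,e,i,\varepsilon)$. The successors of $A(n,e,i,\sigma)$ are:
\begin{itemize}
\item $A(n,e,i,\sigma x)$ for all $x\in\N$;
\item $T(j,\kappa)$ for all $j,\kappa\in\N$, and $T(j,\omega)$ for all $j\in\Lab(n,e,i,\sigma)$;
\item if $\sigma=\varepsilon$, one flag, namely $Y_4$ if $i=\chi(n,e)$ and $Z_4$ otherwise.
\end{itemize}
Thus $A(n,e,i,\sigma)$ carries exactly the labels in $\Lab(n,e,i,\sigma)$, and no other state carries a label. The only marked state of colour $(1,n,e)$ is $A(n,e,\chi(n,e),\varepsilon)$.

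Let $\mathcal F=\mathcal F[0]$, where $0$ is the constant function. Let $\mathcal F_m=\mathcal F[\chi_m]$, where
\[
\chi_m(n,e)=1\iff n=m\text{ and }r(n,e)=\omega.
\]

\subsection{Verification}

\begin{lemma}\label{lem:complexity}
The relation $j\in\Lab(n,e,i,\sigma)$ is $\Sigma^0_2$. The relation $i=\chi_m(n,e)$ is $\Sigma^0_4$.
\end{lemma}
\begin{proof}
For finite $s$, the relation $s\le r(n,e)$ is c.e.\ in $\emptyset'$. By (L1), $j\in\Lambda_{r(n,e)}(\sigma)$ holds if and only if $j\in\Lambda_s(\sigma)$ for some finite $s\le r(n,e)$. This gives the first claim. The relation $r(n,e)=\omega$ is $\Pi^0_3$, which gives the second.
\end{proof}

\begin{lemma}\label{lem:positive}
If $m\in S$, then $\mathcal F_m\cong\mathcal F$.
\end{lemma}
\begin{proof}
Let $g$ be the automorphism given by Lemma~\ref{lem:harrison} for $n=m$. Suppose that $\chi_m(m,e)=1$. Then $r(m,e)=\omega$, so $\Lab(m,e,0,\sigma)=\Lab(m,e,1,g(\sigma))$ for all $\sigma$. For each such $e$ and each $\sigma$, exchange $A(m,e,0,\sigma)$ with $A(m,e,1,g(\sigma))$, and fix all other states. This is an isomorphism from $\mathcal F_m$ onto $\mathcal F$.
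\end{proof}

\begin{lemma}\label{lem:negative}
If $m\notin S$, then no enumerable frame is bisimilar to $\mathcal F_m$.
\end{lemma}
\begin{proof}
Suppose that $\mathcal B$ is such a frame. Choose $e$ so that $(E_e,C_e,M_e)$ describes $\mathcal B$, and consider the $(m,e)$-strategy. Put $a=A(m,e,\chi_m(m,e),\varepsilon)$.

Since $a$ is a successor of the root, $\mathcal B$ has a state bisimilar to $a$. So the search for $b$ succeeds. Every state of $\mathcal B$ is reachable, and is therefore bisimilar to a state of $\mathcal F_m$. As $a$ is the only marked state of its colour, we get $b\sim a$. It follows that each $y\in V$ is bisimilar to a state reachable from $a$. Moreover, $D(y)$ is the set of labels carried by $y$.

\proofsubparagraph{Case 1: $r(m,e)=s$ is finite.}
Then $a=A(m,e,0,\varepsilon)$, and round $s$ starts but never ends. Each $y\in X_s$ carries a label. Hence $y\sim A(m,e,0,\sigma_y)$ for some $\sigma_y\in U^0_m$, and $D(y)=\Lambda_s(\sigma_y)$. By (L2), the set $D(y)$ determines $\sigma_y$.

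Let $y,y'\in X_s$ and $(y,y')\in E_e$. Then $y'$ is bisimilar to a successor of $A(m,e,0,\sigma_y)$. This successor carries a label, so it has the form $A(m,e,0,\sigma_yx)$ with $\sigma_yx\in U^0_m$. Thus $\sigma_{y'}=\sigma_yx$. We conclude that the map $y\mapsto\sigma_y$ satisfies~\eqref{eq:edges} for all $t$. Since $X_s$ is finite, it satisfies~\eqref{eq:labels} for all large $t$. So round $s$ ends, a contradiction.

\proofsubparagraph{Case 2: $r(m,e)=\omega$.}
The sets $X_s$ increase, and their union is $X=\{y:D(y)\ne\emptyset\}$. For $y\in X_s$, Condition~\eqref{eq:labels} in rounds $s$ and $s+1$ gives
\[
(f_s(y),s+1)\in D_{t_{s+1}}(y)\subseteq D_{t_{s+2}}(y)\subseteq\Lambda_{s+1}(f_{s+1}(y)).
\]
By (L2), $f_{s+1}(y)=f_s(y)$. So $f=\bigcup_sf_s$ is a map from $X$ to $U^0_m$. Every edge between members of $X$ is considered in some round. By~\eqref{eq:edges}, $f$ sends it to a parent--child pair.

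In the present case $b\sim A(m,e,1,\varepsilon)$. Define $g\colon U^1_m\to V$ recursively: let $g(\varepsilon)=b$, and let $g(\sigma x)$ be a successor of $g(\sigma)$ that is bisimilar to $A(m,e,1,\sigma x)$. Each $g(\sigma)$ carries labels, so it lies in $X$. Then $f\circ g$ is a homomorphism from $U^1_m$ to $U^0_m$, which contradicts Lemma~\ref{lem:harrison}.
\end{proof}

Lemmas~\ref{lem:positive} and~\ref{lem:negative} prove Proposition~\ref{prop:frames}.

\section{Frames on Words}\label{sec:words}

The frames of Section~\ref{sec:frames} were defined arithmetically. We now show that, up to bisimulation, $\mathcal F$ can be described by finite automata, and that $\mathcal F_m$ needs only one context-free language in addition.

Let $\Delta$ be a finite alphabet, to be specified below. Words over $\Delta$ are called \emph{moves}. A \emph{system} is a frame together with a function $\delta$ such that the successors of each state $u$ are exactly the states $\delta(u,w)$, $w\in\Delta^*$.

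Let $\Sigma=\Delta\cup\{\mathtt0,\#,\mL,\mR\}$, where the four added letters are new. A \emph{step} is a word $u\#$ with $u\in(\Delta\cup\{\mathtt0\})^*$. The move of this step is the longest suffix of $u$ that lies in $\Delta^*$. A \emph{node} of \emph{depth} $d\ge0$ is a concatenation of $d$ steps, and its \emph{children} are obtained by appending one step. For each node $v$, the words $v\mL$ and $v\mR$ are \emph{markers}.

A system $\mathcal G$ assigns a state to each node: start at the root and apply the moves of the steps in turn. The colour of the node is the colour of that state. The coloured tree of nodes is a frame, the \emph{unfolding} of $\mathcal G$. It is bisimilar to $\mathcal G$, by relating each node to its state.

Fix an injective polynomial $\pi\colon\N^4\to\N$ with coefficients in $\N$; one can be obtained by iterating $(a,b)\mapsto(a+b)^2+a$. For a node $v$ of depth $d$ and colour $c$, define the \emph{weights}
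\[
\wt_{\mathcal G}(v\mL)=2\pi(d,c)+1,\qquad\wt_{\mathcal G}(v\mR)=2d+2.
\]
Words that are not markers have weight $0$.

\begin{definition}[counting function]
A function $f\colon\Sigma^+\to\N$ is a \emph{counting function} if there is a monadic second-order formula $\psi(\bar X)$ such that $f(w)$ is the number of tuples $\bar X$ of sets of positions that satisfy $\psi$ in $w$.
\end{definition}

These are the $\N$-rational series, and the next lemma is well known. Below, ``definable'' refers to monadic second-order logic on words. We freely use its equivalence with finite automata~\cite{Tho97}.

\begin{lemma}\label{lem:counting}
Counting functions include the characteristic functions of regular languages and are closed under sums and products. If $O_1\subseteq O$ are definable sets of positions, then the following are counting functions: the size of $O$, and the number whose binary digits are indexed by $O$ from left to right, with the digit $1$ exactly on $O_1$.
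\end{lemma}
\begin{proof}
A regular language is defined by a sentence. For a product, take the conjunction of two formulas with disjoint variables. For a sum, first give the two formulas the same variables, requiring the added ones to be empty. Then use one more variable, equal to the empty set or to the set of all positions, to select one of the formulas. For the size of $O$, count its one-element subsets. For the binary number, count the sets $X\subseteq O$ such that $X\ne O_1$ and the first position at which $X$ and $O_1$ differ belongs to $O_1$.
\end{proof}

In particular, counting functions are closed under polynomials with coefficients in $\N$, and under definition by finitely many regular cases.

\begin{proposition}\label{prop:systems}
There are systems $\mathcal G$, $\mathcal G^-$, and $\mathcal G_m$, $m\in\N$, over one alphabet $\Delta$, such that:
\begin{alphaenumerate}
\item $\mathcal G$ is bisimilar to $\mathcal F$, and $\mathcal G_m$ is bisimilar to $\mathcal F_m$;
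\item $\wt_{\mathcal G}$ and $\wt_{\mathcal G^-}$ are counting functions;
\item there are a constant $\ell\ge1$ and context-free sets of nodes $I_m$, with grammars computable from $m$, such that $\wt_{\mathcal G_m}-\wt_{\mathcal G^-}$ equals $\ell$ on the markers $v\mL$ with $v\in I_m$ and equals $0$ elsewhere.
\end{alphaenumerate}
\end{proposition}

\subsection{Construction}

For $\sigma=(x_1,\dots,x_d)$, let $\code\sigma$ be the number with binary expansion $10^{x_1}1\cdots0^{x_d}1$; in particular, $\code\varepsilon=1$. Every c.e.\ relation is Diophantine~\cite{Mat93}. So, by Lemma~\ref{lem:complexity}, there are polynomials $p,q$ with coefficients in $\N$ such that
\begin{equation}\label{eq:dioph}
j\in\Lab(n,e,i,\sigma)\iff\exists u\,\forall\bar z\ \ p(n,e,i,\code\sigma,j,u,\bar z)\ne q(n,e,i,\code\sigma,j,u,\bar z).
\end{equation}
By the same lemma, there is a register machine $\mathcal M$ such that
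\begin{equation}\label{eq:machine}
i=\chi_m(n,e)\iff\exists u_1\,\forall u_2\,\exists u_3\ \ \mathcal M\text{ does not halt on }(m,n,e,i,u_1,u_2,u_3).
\end{equation}
The input is placed in the first seven registers, and the other registers start at zero. Each transition of $\mathcal M$ changes the control state and performs one operation on one register: an increment, a decrement (enabled if the value is positive), or a zero test (enabled if the value is zero). A \emph{halting trace} is the sequence of transitions of a halting computation.

Let $\Delta$ consist of the transitions of $\mathcal M$, the letters $\mathtt s,\mathtt x,\mathtt y$, and a letter $\mathtt z_k$ for each variable $z_k$ in $\bar z$. For a move $w$, let $x$, $y$, and $z_k$ be the numbers of occurrences of $\mathtt x$, $\mathtt y$, and $\mathtt z_k$ in $w$.

The systems use the states of $\mathcal F$, with the same colours, except that the tests $T(j,\omega)$ are removed. We add states $T^*(n,e,i,\sigma,j,u)$ of colour $(2,j,0)$. In $\mathcal G^-$ and $\mathcal G_m$ we also add states $Q_k(\bar u)$ of colour $(4,0,0)$, where $1\le k\le4$ and $\bar u=(n,e,i,u_1,\dots,u_{4-k})$.

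The table below gives each state a finite list of options, numbered from $0$. The number of letters $\mathtt s$ in $w$ selects an option, and $\delta(\cdot,w)$ is the state shown there. If this number is too large, the last option is selected.
\[
\begin{array}{l|l}
\text{state}&\text{options}\\\hline
\text{root}&A(x,y,0,\varepsilon);\ \ A(x,y,1,\varepsilon)\\
A(n,e,i,\sigma)&A(n,e,i,\sigma x);\ \ T(x,y);\ \ T^*(n,e,i,\sigma,x,y);\ \ \Phi(n,e,i)\text{ if }\sigma=\varepsilon\\
T(j,\kappa)&P(x,x+y+1);\ \ P(x+y+1,x);\ \ P(\kappa+x,\kappa+x)\\
T^*(n,e,i,\sigma,j,u)&P(x,x+y+1);\ \ P(x+y+1,x);\ \ P(p+x,q+x)\\
Q_{k+1}(\bar u),\ 1\le k\le3&Y_k;\ \ Q_k(\bar u,x)\\
P(a,b),\ Y_k,\ Z_k&\text{the one or two successors given in Section~\ref{sec:frames}}
\end{array}
\]
Here $p$ and $q$ are evaluated at $(n,e,i,\code\sigma,j,u,\bar z)$. It remains to specify the state $\Phi(n,e,i)$ and the moves from $Q_1(\bar u)$.
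\begin{itemize}
\item In $\mathcal G$, put $\Phi(n,e,0)=Y_4$ and $\Phi(n,e,1)=Z_4$.
\item In $\mathcal G^-$, put $\Phi(n,e,i)=Q_4(n,e,i)$ and $\delta(Q_1(\bar u),w)=Z_0$ for all $w$.
\item In $\mathcal G_m$, put $\Phi(n,e,i)=Q_4(n,e,i)$. Let $\delta(Q_1(\bar u),w)$ be $Z_0$ if $w$ is a halting trace of $\mathcal M$ on $(m,\bar u)$, and $Y_0$ otherwise.
\end{itemize}

\subsection{Verification}

\begin{proof}[Proof of Proposition~\ref{prop:systems}]
(a) For finite $\kappa$, the test $T(j,\kappa)$ has the same successors as in Section~\ref{sec:frames}. Consider $T^*(n,e,i,\sigma,j,u)$. Let $\kappa$ be the least value that $p$ takes at a solution $\bar z$ of $p=q$, and let $\kappa=\omega$ if there is no solution. The first two options produce all $P(a,b)$ with $a\ne b$. The third produces $P(a,a)$ exactly for $a\ge\kappa$. Hence this state is bisimilar to $T(j,\kappa)$. By~\eqref{eq:dioph}, the value $\kappa=\omega$ occurs for some $u$ exactly when $j\in\Lab(n,e,i,\sigma)$. So, up to bisimulation, $A(n,e,i,\sigma)$ has the same tests among its successors as in Section~\ref{sec:frames}. Relating states with equal names, and relating each $T^*$ to its $T(j,\kappa)$, we get a bisimulation between $\mathcal G$ and $\mathcal F$.

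Now work in $\mathcal G_m$. The state $Y_0$ is always a successor of $Q_1(\bar u)$, since the move $\mathtt s$ is not a trace. The state $Z_0$ is a successor exactly when $\mathcal M$ halts on $(m,\bar u)$. So $Q_1(\bar u)\sim Y_1$ if $\mathcal M$ halts, and $Q_1(\bar u)\sim Z_1$ otherwise. Inductively, $Q_{k+1}(\bar u)\sim Y_{k+1}$ if $Q_k(\bar u,x)\sim Z_k$ for some $x$, and $Q_{k+1}(\bar u)\sim Z_{k+1}$ otherwise. Applying this three times and using~\eqref{eq:machine}, we see that $Q_4(n,e,i)$ is bisimilar to $Y_4$ if $i=\chi_m(n,e)$, and to $Z_4$ otherwise. Together with the previous paragraph, this shows that $\mathcal G_m$ is bisimilar to $\mathcal F_m$.

(b) Work in $\mathcal G$ or $\mathcal G^-$. The \emph{kind} of a state is its symbol (root, $A$, $T$, $T^*$, $P$, $Y_k$, $Z_k$, or $Q_k$); for $A$, the kind also records whether $\sigma=\varepsilon$. There are finitely many kinds. A finite automaton reading a marker can keep track of the current kind and of the option selected by each step. So these data are definable, and so is the set of positions that belong to the move of a given step.

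The depth is the number of letters $\#$. The first step determines $i$ by its option, and $n,e$ by the numbers of letters $\mathtt x,\mathtt y$ in its move. Call a step \emph{descending} if it selects the first option at a state $A$. Let $O_1$ consist of the final positions of the first step and of the descending steps. Let $O$ consist of $O_1$ and the occurrences of $\mathtt x$ in the moves of the descending steps. The binary number determined by $O_1\subseteq O$ is $\code\sigma$, where $A(n,e,i,\sigma)$ is the last state $A$ visited.

If the node ends at a state $T$ or $T^*$, then $j$ is a letter count in the last move. If it ends at a state $P$, then $j$ and $\kappa$, or $j$ and $u$, are letter counts in the last move but one, while $x,y,\bar z$ are letter counts in the last move. Thus, in each of finitely many regular cases, the weight is a polynomial over $\N$ in counting functions. Lemma~\ref{lem:counting} applies.

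(c) Let $I_m$ be the set of nodes whose parent has a state $Q_1(\bar u)$ and whose last move is not a halting trace on $(m,\bar u)$. Such a node has depth $6$. Its state is $Y_0$ in $\mathcal G_m$ and $Z_0$ in $\mathcal G^-$. Its proper descendants have state $Z_0$ in both systems, and all remaining nodes also have the same state in both. So the weights differ as required, with $\ell=2\pi(6,4,1,0)-2\pi(6,4,0,0)$. This number is positive because $\pi$ is monotone and injective.

We describe a pushdown automaton for $I_m$. It checks in its finite control that the parent has kind $Q_1$, and it guesses and verifies where each move begins. The last move fails to be a halting trace exactly in the following two situations. The first is that it is not a path from the initial control state to a halting one, which is a regular condition. The second is that, for some register, an operation on this register is not enabled when it is reached. Along a fixed sequence of transitions the registers evolve independently. So the automaton can guess one register, keep its value on the stack, and accept when it meets a disabled operation. The initial value is $m$, $i$, $0$, or a letter count in one of the first five moves, so it can be loaded before the last move is read. This automaton is computable from $m$.
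\end{proof}

The last lemma of this section will let us recover a frame from a decidable structure.

\begin{lemma}\label{lem:reading}
Let $\mathcal S$ be a system, and let $\iota$ be an injection from the set of nodes into a decidable structure $\mathcal A$ with domain $\N$. Suppose that there are first-order formulas $\alpha_{d,c}(x)$ and $\gamma_d(x,x')$, computable from $d$ and $c$, such that:
\begin{itemize}
\item $\alpha_{d,c}$ defines the set of all $\iota(v)$ where $v$ has depth $d$ and colour $c$;
\item for nodes $v,v'$ of depths $d$ and $d+1$, $\gamma_d(\iota(v),\iota(v'))$ holds exactly when $v'$ is a child of $v$.
\end{itemize}
Then $\mathcal S$ is bisimilar to an enumerable frame.
\end{lemma}
\begin{proof}
Transfer the unfolding of $\mathcal S$ to $\N$ along $\iota$. All its states are reachable. We enumerate the colouring and the edges by searching over depths and colours and evaluating the given formulas. On the nodes of depth $d$, the property $\varphi_k$ is expressed by the formula $\varphi_{k,d}$, where $\varphi_{0,d}=\alpha_{d,(4,1,0)}$ and $\varphi_{k+1,d}(x)$ is
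\[
\exists x'\,\Bigl(\bigl(\alpha_{d+1,(4,0,0)}(x')\vee\alpha_{d+1,(4,1,0)}(x')\bigr)\wedge\gamma_d(x,x')\wedge\neg\varphi_{k,d+1}(x')\Bigr).
\]
In the same way, being marked is first-order on the nodes of depth $d$, uniformly in $d$. So the set of marked states is c.e.
\end{proof}

\section{Linear Orders}\label{sec:orders}

Order $\Sigma$ so that $\mL<\mathtt0<\#<a<\mR$ for all $a\in\Delta$, and order words lexicographically. No step is a proper prefix of another step, and no marker is a proper prefix of another marker. The markers that extend a node $v$ form an interval. It consists of $v\mL$, then the intervals of the children of $v$ in the order of their last steps, and then $v\mR$.

\begin{definition}
For a system $\mathcal S$, the linear order $\Lin(\mathcal S)$ is obtained from the ordered set of markers by replacing each marker $w$ with a \emph{block} of $\wt_{\mathcal S}(w)$ consecutive points.
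\end{definition}

Intuitively, each node becomes a pair of brackets, and between them we shuffle infinitely many copies of each successor of its state.

\begin{lemma}\label{lem:dense}
The steps form a dense order without endpoints, and for each move $w$ the steps with move $w$ are dense in it. The markers are densely ordered.
\end{lemma}
\begin{proof}
For each step $u\#$ we have $u\mathtt0w\#<u\#<u\mathtt{x0}w\#$, and both outer steps have move $w$. Now let $u\#<u'\#$. If $u$ is a prefix of $u'$, then the next letter of $u'$ lies in $\Delta$, and $u'\mathtt0w\#$ is between the two steps. Otherwise the two steps first differ at a position inside $u$, and $u\mathtt{x0}w\#$ is between them.

A node has no first child, so $v\mL$ has no immediate successor among the markers. Every node $v$ other than the root has later siblings but no next sibling, so $v\mR$ has no immediate successor either. The right marker of the root is the greatest marker.
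\end{proof}

\begin{lemma}\label{lem:invariance}
Let $\mathcal S$ and $\mathcal S'$ be bisimilar systems. Then their unfoldings are isomorphic by a map that also preserves the order of siblings. Consequently, $\Lin(\mathcal S)\cong\Lin(\mathcal S')$.
\end{lemma}
\begin{proof}
We define the map $h$ by recursion on depth, so that the state of $v$ in $\mathcal S$ is bisimilar to the state of $h(v)$ in $\mathcal S'$. The root goes to the root. Suppose that $h(v)$ is defined. Classify the children of $v$, and those of $h(v)$, by the bisimilarity classes of their states. The same classes occur on both sides. By Lemma~\ref{lem:dense}, each of them occurs densely on both sides. Cantor's back-and-forth argument gives an order isomorphism between the two sets of children that respects the classes, and we use it to extend $h$.

The induced map on markers preserves order and weights, so $\Lin(\mathcal S)\cong\Lin(\mathcal S')$.
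\end{proof}

\begin{lemma}\label{lem:decode}
If $\Lin(\mathcal S)$ has a decidable copy, then $\mathcal S$ is bisimilar to an enumerable frame.
\end{lemma}
\begin{proof}
Let $\beta_k(x)$ be a first-order formula saying that $x$ is the first of $k$ consecutive points, that $x$ has no immediate predecessor, and that the last of these points has no immediate successor. Since the markers are densely ordered, $\beta_k$ defines the first points of the blocks of size $k$.

In the decidable copy, let $\iota(v)$ be the first point of the block of $v\mL$. Put
\[
\alpha_{d,c}=\beta_{2\pi(d,c)+1},\qquad
\gamma_d(x,x')=\bigl(x<x'\wedge\neg\exists z\,(x<z<x'\wedge\beta_{2d+2}(z))\bigr).
\]
The formula $\alpha_{d,c}$ is correct because only left markers have odd weight and $\pi$ is injective. Let $v,v'$ have depths $d$ and $d+1$, with $v\mL<v'\mL$. If $v'$ is a child of $v$, then every marker between these two belongs to a node of depth greater than $d$. If it is not a child, then $v\mR$ lies between them. So $\gamma_d$ is correct, and Lemma~\ref{lem:reading} applies.
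\end{proof}

\begin{lemma}\label{lem:present}
If $\wt_{\mathcal S}$ is a counting function, then $\Lin(\mathcal S)$ has an automatic copy. It also has a deterministic context-free copy $K_{\mathcal S}$ in which every word extends a marker and each marker $w$ has exactly $\wt_{\mathcal S}(w)$ extensions.
\end{lemma}
\begin{proof}
Code tuples of sets of positions by words over a finite alphabet $\Theta$ disjoint from $\Sigma$, and extend the order to $\Sigma\cup\Theta$ arbitrarily. We obtain an automatic relation $J\subseteq\Sigma^+\times\Theta^+$ that relates each $w$ to exactly $\wt_{\mathcal S}(w)$ words $\theta$, all of length $|w|$. Order the pairs $(w,\theta)\in J$ lexicographically by $w$, and then by $\theta$. Viewing these pairs as words over $\Sigma\times\Theta$, we get an automatic copy of $\Lin(\mathcal S)$.

As in~\cite{Kus14}, put $K_{\mathcal S}=\{w\theta^{\mathrm{rev}}:(w,\theta)\in J\}$, where $\theta^{\mathrm{rev}}$ is the reversal of $\theta$. A deterministic pushdown automaton stores $w$ on its stack. It then pops one letter for each letter of $\theta^{\mathrm{rev}}$, while running a deterministic finite automaton for the reversal of $J$. No marker is a proper prefix of another, so extensions of distinct markers are ordered as the markers are. Hence $K_{\mathcal S}\cong\Lin(\mathcal S)$.
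\end{proof}

\thmMain*
\begin{proof}
Every $\Sigma^1_1$ set is many-one reducible to the complete set $S$ fixed in Section~\ref{sec:frames}, so it is enough to treat that set. Take the systems of Proposition~\ref{prop:systems} and put $\mathcal H=\Lin(\mathcal G)$. By Lemma~\ref{lem:present}, $\mathcal H$ has copies of both required kinds.

Let $\diamond$ be a new letter, placed anywhere in the order of the alphabet, and let
\[
\mathcal L_m=K_{\mathcal G^-}\cup\{v\mL\diamond^k:v\in I_m,\ 1\le k\le\ell\}.
\]
This language has a context-free grammar computable from $m$. Each of its words extends a marker, and by Proposition~\ref{prop:systems}(c), each marker $w$ has $\wt_{\mathcal G_m}(w)$ extensions in it. So $\mathcal L_m\cong\Lin(\mathcal G_m)$.

If $m\in S$, then $\mathcal G_m\sim\mathcal F_m\cong\mathcal F\sim\mathcal G$. By Lemma~\ref{lem:invariance}, $\mathcal L_m\cong\mathcal H$. If $\mathcal L_m$ has a decidable copy, then Lemma~\ref{lem:decode} shows that $\mathcal G_m$, and hence $\mathcal F_m$, is bisimilar to an enumerable frame. By Proposition~\ref{prop:frames}, this implies $m\in S$.
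\end{proof}

\corIndex*
\begin{proof}
In each of the three cases, $\mathcal H\in\mathfrak K$ and every member of $\mathfrak K$ has a decidable copy. Therefore $\mathcal L_m\in\mathfrak K$ if and only if $m\in S$.

(i) A grammar effectively yields a computable copy of its order, so both sets are $\Sigma^1_1$-hard. Membership in $\mathfrak K$ says that there are automata of the appropriate type and an isomorphism onto the structure they describe. This is a $\Sigma^1_1$ condition.

(ii) Let $\psi$ be such a sentence. The orders $\mathcal L_m$ are uniformly computable, so the set $\{m:\mathcal L_m\models\psi\}$ is hyperarithmetical~\cite{AK00}. It contains $S$, which is not hyperarithmetical. Hence it contains some $m\notin S$.

(iii) Let $\mathcal D_m$ be $\mathcal L_m\times\mathbb Z$, ordered by the first coordinate and then by the second. This is a discrete order without endpoints, with a computable successor function. The theory of such orders is complete and has effective quantifier elimination once the successor function is added. So the $\mathcal D_m$ are uniformly decidable and elementarily equivalent to $(\mathbb Z,<)$.

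If $m\in S$, then $\mathcal D_m$ is a lexicographic product of two automatically presentable orders, so it has an automatic copy. Conversely, suppose that $\mathcal D_m$ has a tree-automatic copy. The equivalence relation ``only finitely many points lie between $x$ and $y$'' is definable in it with the quantifier ``there are infinitely many''. The quotient is therefore a decidable copy of $\mathcal L_m$, and $m\in S$. The upper bound is as in (i).
\end{proof}

\section{Order Trees and Successor Trees}\label{sec:trees}

For a system $\mathcal S$, let $\Tree(\mathcal S)$ be the tree of nodes with $\wt_{\mathcal S}(v\mL)$ new leaves added as children of each node $v$. Every node already has children, so the new leaves are the only leaves.

\thmTrees*
\begin{proof}
The argument applies both to the tree order and to the parent--child relation. The upper bound is as in Corollary~\ref{cor:index}. By Proposition~\ref{prop:systems}, the weights of $\mathcal G_m$ are computable uniformly in $m$. So the trees $\Tree(\mathcal G_m)$ have uniformly computable copies.

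Let $m\in S$. By Lemma~\ref{lem:invariance}, $\Tree(\mathcal G_m)\cong\Tree(\mathcal G)$. Take the relation $J$ from the proof of Lemma~\ref{lem:present} for the system $\mathcal G$. Represent each node by itself, and represent the leaves added to $v$ by the pairs $(v\mL,\theta)\in J$. A node lies below an element exactly when it is a prefix of that element or of its first component. So the tree order is automatic. The parent--child relation is first-order definable from the order, and hence is automatic too.

Now suppose that $\Tree(\mathcal G_m)$ has a decidable copy. Let $\iota$ send each node to the corresponding vertex of this copy. Let $\alpha_{d,c}(x)$ say that exactly $2\pi(d,c)+1$ children of $x$ are leaves, and let $\gamma_d(x,x')$ say that $x'$ is a child of $x$. By Lemma~\ref{lem:reading}, $\mathcal G_m$ is bisimilar to an enumerable frame. Propositions~\ref{prop:systems} and~\ref{prop:frames} give $m\in S$.

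Thus $\Tree(\mathcal G_m)$ has an automatic copy if $m\in S$, and has no tree-automatic copy if $m\notin S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK00} C.~J. Ash and J.~F. Knight. \emph{Computable Structures and the Hyperarithmetical Hierarchy}. North-Holland, 2000.

\bibitem{BGR11} V.~B\'ar\'any, E.~Gr\"adel, and S.~Rubin. Automata-based presentations of infinite structures. In \emph{Finite and Algorithmic Model Theory}, pages 1--76. Cambridge University Press, 2011.

\bibitem{BHKMN19} N.~Bazhenov, M.~Harrison-Trainor, I.~Kalimullin, A.~Melnikov, and K.~M. Ng. Automatic and polynomial-time algebraic structures. \emph{J. Symb. Log.}, 84(4):1630--1669, 2019.

\bibitem{BE11} S.~L. Bloom and Z.~\'Esik. Algebraic linear orderings. \emph{Int. J. Found. Comput. Sci.}, 22(2), 2011. arXiv:1002.1624.

\bibitem{Blu99} A.~Blumensath. Automatic structures. Diploma thesis, RWTH Aachen, 1999.

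\bibitem{CE12} A.~Carayol and Z.~\'Esik. A context-free linear ordering with an undecidable first-order theory. In \emph{IFIP TCS 2012}, LNCS 7604. Springer, 2012.

\bibitem{Cou95} B.~Courcelle. The monadic second-order logic of graphs IX: Machines and their behaviours. \emph{Theor. Comput. Sci.}, 151(1):125--162, 1995.

\bibitem{Del04} C.~Delhomm\'e. Automaticit\'e des ordinaux et des graphes homog\`enes. \emph{C. R. Math. Acad. Sci. Paris}, 339(1):5--10, 2004.

\bibitem{DKLLMT15} R.~Downey, A.~Kach, S.~Lempp, A.~Lewis-Pye, A.~Montalb\'an, and D.~Turetsky. The complexity of computable categoricity. \emph{Adv. Math.}, 268:423--466, 2015.

\bibitem{Gon80} S.~S. Goncharov. The problem of the number of nonautoequivalent constructivizations. \emph{Algebra i Logika}, 19(6), 1980.

\bibitem{GK02} S.~S. Goncharov and J.~F. Knight. Computable structure and non-structure theorems. \emph{Algebra and Logic}, 41(6):351--373, 2002.

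\bibitem{Gri90} S.~Grigorieff. Every recursive linear ordering has a copy in DTIME-SPACE$(n,\log(n))$. \emph{J. Symb. Log.}, 55(1):260--276, 1990.

\bibitem{Har68} J.~Harrison. Recursive pseudo-well-orderings. \emph{Trans. Amer. Math. Soc.}, 131:526--543, 1968.

\bibitem{HT18} M.~Harrison-Trainor. There is no classification of the decidably presentable structures. \emph{J. Math. Log.}, 18(2), 2018. arXiv:1702.06587.

\bibitem{Hei80} S.~Heilbrunner. An algorithm for the solution of fixed-point equations for infinite words. \emph{RAIRO Inform. Th\'eor.}, 14(2):131--141, 1980.

\bibitem{HW02} D.~R. Hirschfeldt and W.~M. White. Realizing levels of the hyperarithmetic hierarchy as degree spectra of relations on computable structures. \emph{Notre Dame J. Form. Log.}, 43(1):51--64, 2002.

\bibitem{Hus12} M.~Huschenbett. Word automaticity of tree automatic scattered linear orderings is decidable. In \emph{CiE 2012}. arXiv:1201.5070.

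\bibitem{Hus13} M.~Huschenbett. The rank of tree-automatic linear orderings. In \emph{STACS 2013}. arXiv:1204.3048.

\bibitem{KN95} B.~Khoussainov and A.~Nerode. Automatic presentations of structures. In \emph{Logic and Computational Complexity}, LNCS 960, pages 367--392. Springer, 1995.

\bibitem{KN08} B.~Khoussainov and A.~Nerode. Open questions in the theory of automatic structures. \emph{Bull. EATCS}, 94:181--204, 2008.

\bibitem{KNRS07} B.~Khoussainov, A.~Nies, S.~Rubin, and F.~Stephan. Automatic structures: richness and limitations. \emph{Log. Methods Comput. Sci.}, 3(2:2), 2007.

\bibitem{KRS05} B.~Khoussainov, S.~Rubin, and F.~Stephan. Automatic linear orders and trees. \emph{ACM Trans. Comput. Log.}, 6(4):675--700, 2005.

\bibitem{Kus14} D.~Kuske. Isomorphisms of scattered automatic linear orders. \emph{Theor. Comput. Sci.}, 533, 2014. arXiv:1204.5653.

\bibitem{KLL13} D.~Kuske, J.~Liu, and M.~Lohrey. The isomorphism problem on classes of automatic structures with transitive relations. \emph{Trans. Amer. Math. Soc.}, 365(10):5103--5151, 2013.

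\bibitem{Mat93} Yu.~V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{OT05} G.~P. Oliver and R.~M. Thomas. Automatic presentations for finitely generated groups. In \emph{STACS 2005}, LNCS 3404, pages 693--704. Springer, 2005.

\bibitem{Tho97} W.~Thomas. Languages, automata, and logic. In \emph{Handbook of Formal Languages}, volume~3, pages 389--455. Springer, 1997.

\end{thebibliography}
\end{document}
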